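\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\s}{\Sigma}
\DeclareMathOperator{\Ph}{Ph}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sq}{Sq}

\title{On universal phantom maps and bouquets of finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gray and McGibbon asked whether the suspension of a finite type space with trivial universal phantom map must be a bouquet of finite complexes. They proved that it is after localization at any prime. We show that the integral answer is no, even stably. We then prove that the suspension always splits once a bouquet of spheres with the same Betti numbers is added, and we determine exactly when no spheres are needed.
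\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are pointed and have the homotopy type of CW complexes. The letter $X$ denotes a CW complex with a single $0$-cell, and $X$ is of \textbf{finite type} if each skeleton $X_n$ is finite. A map out of $X$ is \textbf{phantom} if its restriction to every $X_n$ is nullhomotopic. We call $X$ \textbf{phantom-free} if every phantom map out of $X$, to any target, is nullhomotopic. We say that a space \textbf{splits} if it has the homotopy type of a bouquet of finite complexes.

Gray and McGibbon \cite{GM} showed that all phantom maps out of $X$ factor through a single one, the universal phantom map $X\to\bigvee_n\s X_n$. Thus $X$ is phantom-free exactly when this map is trivial. The familiar reason for it to be trivial is that $\s X$ splits, as happens for $X=\Omega S^{n+1}$. The next two theorems show that this is very nearly the only reason.

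\begin{thm}[\cite{GM}]\label{thmRetract}
The space $X$ is phantom-free if and only if $\s X$ is a retract of a bouquet of finite-dimensional complexes.
\end{thm}

\begin{thm}[\cite{GM}]\label{thmLocal}
If $X$ is phantom-free and of finite type, then for each prime $p$ the localization $(\s X)_{(p)}$ is a bouquet of finite-dimensional complexes.
\end{thm}

Here and below, retracts are taken up to homotopy. Gray and McGibbon gave an example, not of finite type, showing that retracts cannot be avoided in Theorem \ref{thmRetract}. They left the following question, which also appears in McGibbon's survey \cite{handbook}. To our knowledge it has remained open.

\begin{que}\label{queGM}
If $X$ is phantom-free and of finite type, must $\s X$ split?
\end{que}

We answer it in the negative.

\begin{thm}\label{thmMain}
There is a simply-connected, phantom-free complex $X$, with at most one cell in each dimension and with nonzero homology in infinitely many degrees, such that for every $k\geq0$ each retract of $\s^kX$ is either contractible or equivalent to $\s^kX$. There are continuum many homotopy types of such complexes.
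\end{thm}

Spheres are enough to repair the failure. This gives the integral counterpart of Theorem \ref{thmLocal}.

\begin{thm}\label{thmSpheres}
Let $X$ be of finite type, and let $S$ be the bouquet of spheres with the same Betti numbers as $\s X$. Then $X$ is phantom-free if and only if $\s X\vee S$ splits.
\end{thm}

The obstruction to doing without the spheres is numerical. Write $P_A(t)=\sum_d\dim\widetilde H_d(A;\QQ)\,t^d$ for the reduced Poincar\'e series of a space $A$.

\begin{thm}\label{thmCriterion}
Let $X$ be phantom-free and of finite type. Then $\s X$ splits if and only if for every $n$ there is a polynomial $P(t)$ such that
\begin{enumerate}[(i)]
\item $P(t)$ agrees with $P_{\s X}(t)$ through degree $n$, and
\item for every prime $p$, some retract of $(\s X)_{(p)}$ has Poincar\'e series $P(t)$.
\end{enumerate}
\end{thm}

The complexes in Theorem \ref{thmMain} are infinite chains of cells in which consecutive links live at different primes. They are infinite versions of the non-cancellation examples of Freyd \cite{Freyd} and Hilton \cite{Hilton}. Corner found a similar phenomenon for torsion-free abelian groups; see \cite[\S91]{Fuchs}. For the other two theorems, we use the Mittag-Leffler condition to produce self-maps of $\s X$ that factor through skeleta. We then adjust these maps until they are idempotent in homology. Splitting a co-H-space by telescopes of self-maps, and realizing endomorphisms of homology by congruences, are methods from the work of Wilkerson \cite{Wilkerson} and Zabrodsky \cite{Zabrodsky} on the genus.

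The loop spaces of finite complexes are of particular interest in \cite{GM} and \cite{Iriye}. Our examples are not of this kind, and we do not know the answer to the following special case of Question \ref{queGM}.

\begin{que}
Let $K$ be a simply-connected finite complex with $\Omega K$ phantom-free. Must $\s\Omega K$ split?
\end{que}

Section \ref{secPrelim} collects the facts we need about phantom maps, localization and idempotents. Section \ref{secMethods} gives a sufficient condition for splitting in terms of self-maps. The three theorems are proved in Section \ref{secProofs}. Section \ref{secExamples} contains examples, among them a space $X$ for which $\s X\vee\s X$ splits although $\s X$ does not.

\section{Preliminaries}\label{secPrelim}

From now on $X$ is of finite type, and we write
\[
Y=\s X,\qquad Y_n=\s X_n .
\]
So $Y$ is simply-connected, $Y_n$ is a finite complex of dimension at most $n+1$, and the inclusion $Y_n\to Y$ is $(n+1)$-connected. The suspension coordinate makes $[Y,Z]$ and $[Y_n,Z]$ into groups, and the restriction maps are homomorphisms. We write these groups additively, although they need not be abelian. A sum of maps induces the sum of the induced maps in homology.

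\subsection{Background on Phantom Maps}

\subsubsection{Towers}

A tower of groups $\{G_n\}$ is \textbf{Mittag-Leffler} if for each $n$ the image of $G_m\to G_n$ is independent of $m$ for large $m$. We call this image the \textbf{stable image} in $G_n$. Let $\Ph(X,Z)$ be the set of homotopy classes of phantom maps $X\to Z$.

\begin{thm}[{\cite[IX.2--3]{BK}, \cite{MM}}]\label{thmTower}
There is a bijection of pointed sets $\Ph(X,Z)\cong\lim^1[Y_n,Z]$. A Mittag-Leffler tower has trivial $\lim^1$, and the converse holds for towers of countable groups.
\end{thm}

If $\{[Y_n,Z]\}$ is Mittag-Leffler, its stable images form a tower of surjections. By the homotopy extension property, every element of a stable image then extends to a map $Y\to Z$.

An \textbf{$n$-retraction} is a map $r:Y\to Y_m$, for some $m\geq n$, whose restriction to $Y_n$ is homotopic to the inclusion. The following form of Theorem \ref{thmRetract} is the one we will use.

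\begin{lem}\label{lemRetraction}
The space $X$ is phantom-free if and only if $Y$ has an $n$-retraction for every $n$. This is the case if $Y$ is a retract of a bouquet of finite complexes.
\end{lem}

\begin{proof}
Suppose $X$ is phantom-free and put $Z=\bigvee_mY_m$. This is a countable complex, so the groups $[Y_n,Z]$ are countable. By Theorem \ref{thmTower} they form a Mittag-Leffler tower. Given $n$, choose $m\geq n$ so that the image of $[Y_m,Z]$ in $[Y_n,Z]$ is the stable image. The composite $Y_n\subset Y_m\subset Z$ then extends over $Y$. Projecting to the summand $Y_m$ gives an $n$-retraction.

Conversely, let $r:Y\to Y_m$ be an $n$-retraction and let $Z$ be any space. For each $f:Y_m\to Z$, the map $fr$ extends $f|Y_n$ over $Y$, up to homotopy. So the image of $[Y_l,Z]$ in $[Y_n,Z]$ is constant for $l\geq m$. If this holds for all $n$, then $\Ph(X,Z)=\ast$.

Finally, suppose that $L$ is a bouquet of finite complexes, and that $a:Y\to L$ and $b:L\to Y$ satisfy $ba\simeq1$. The image $a(Y_n)$ lies in a finite sub-bouquet $L'$, and $b(L')\subset Y_m$ for some $m>n$. Let $r$ be the composite $Y\to L\to L'\to Y_m$. Its restriction to $Y_n$ is homotopic to the inclusion in $Y$, and hence in $Y_m$.
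\end{proof}

\subsubsection{Rational Equivalences}

Phantom maps into targets with finitely generated homotopy groups are governed by a theorem of McGibbon and Roitberg.

\begin{thm}[\cite{MR}]\label{thmMR}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\Ph(X,Z)=\ast$ whenever all homotopy groups of $Z$ are finitely generated.
\item There is a rational equivalence from $\s X$ to a bouquet of spheres.
\end{enumerate}
\end{thm}

We will also use the fact that the rationalization of a simply-connected suspension is a bouquet of rational spheres \cite{Berstein}.

\subsection{Localization and Idempotents}\label{secLoc}

Let $R$ be $\ZZ_{(p)}$ or $\QQ$, and let $Z$ be simply-connected. Then $[Y_n,Z]$ is a nilpotent group, and $[Y_n,Z]\to[Y_n,Z_R]$ is its $R$-localization \cite{HMR}. We need two consequences. Every element of $[Y_n,Z_R]$ has a $k$-fold multiple that comes from $[Y_n,Z]$, for some integer $k$ invertible in $R$. Two elements of $[Y_n,Z]$ with the same image have equal $k$-fold multiples, for some such $k$.

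The next lemma accounts for the difference between the local and integral problems. An idempotent modulo $N$ can have different ranks at different primes dividing $N$, and nothing else prevents it from lifting.

\begin{lem}\label{lemLift}
Let $G$ be a finitely generated abelian group with torsion subgroup $T$, and let $N\geq1$ satisfy $NT=0$. Suppose $\varphi\in\End(G)$ is idempotent modulo $N\End(G)$, and that the rank of $\varphi$ on $(G/T)\otimes\FF_p$ is the same for all primes $p$ dividing $N$. Then $\varphi$ is congruent modulo $N\End(G)$ to an idempotent.
\end{lem}

\begin{proof}
Write $G=\ZZ^b\oplus T$ and $\varphi(x,y)=(\alpha x,\beta x+\gamma y)$. Since $NT=0$, the first hypothesis says that
\[
\alpha^2\equiv\alpha\pmod N,\qquad \beta\alpha+\gamma\beta=\beta,\qquad\gamma^2=\gamma .
\]
We may assume $b>0$ and $N>1$. For each prime power factor $\ZZ/p^v$ of $\ZZ/N$, the image and kernel of $\alpha$ on $(\ZZ/p^v)^b$ are free, with ranks independent of $p$. Hence $\alpha\equiv u\pi u^{-1}$ for some $u\in GL_b(\ZZ/N)$ and some diagonal matrix $\pi$ of zeros and ones. Multiplying $u$ on the right by a diagonal matrix, we may assume $\det u=1$.

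The map $SL_b(\ZZ)\to SL_b(\ZZ/N)$ is onto, so $u$ has a lift $\tilde u$. The integral matrix $\alpha'=\tilde u\pi\tilde u^{-1}$ is idempotent and congruent to $\alpha$. Since $\beta\alpha'=\beta\alpha$, replacing $\alpha$ by $\alpha'$ makes $\varphi$ idempotent.
\end{proof}

\section{Decomposition Methods for Phantom-Free Spaces}\label{secMethods}

Write $H_d=\widetilde H_d(Y;\ZZ)$ and $H=\bigoplus_dH_d$. Let $F_d$ be $H_d$ modulo torsion, and let $b_d$ be its rank. Define
\[
\I=\I(Y)\subset\bigoplus_d\End(H_d)
\]
to be the set of endomorphisms of $H$ that are induced by self-maps of $Y$ and vanish in all but finitely many degrees. It is closed under sums, negatives and composition. An $n$-retraction, followed by the inclusion into $Y$, induces an element of $\I$ that is the identity through degree $n$.

\begin{lem}\label{lemTelescope}
Suppose that for every $n$ there is an idempotent in $\I$ that is the identity through degree $n$. Then $Y$ splits.
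\end{lem}

\begin{proof}
Choose integers $n_1<n_2<\cdots$ and idempotents $\varepsilon_i\in\I$ such that $\varepsilon_i$ is the identity through degree $n_i$ and vanishes above degree $n_{i+1}$. Put $\varepsilon_0=0$. For $i<j$ we have $\varepsilon_i\varepsilon_j=\varepsilon_j\varepsilon_i=\varepsilon_i$. So the elements $e_i=\varepsilon_i-\varepsilon_{i-1}$ of $\I$ are orthogonal idempotents, and $H=\bigoplus_ie_iH$.

Let $K_i$ be the mapping telescope of a self-map of $Y$ inducing $e_i$. It is simply-connected, and the canonical map $t_i:Y\to K_i$ induces the projection $H\to e_iH$. Since $e_iH$ is finitely generated, $K_i$ has the homotopy type of a finite complex. For $i>1$ it is $n_{i-1}$-connected.

Put $L=\bigvee_iK_i$ and $L_k=K_1\vee\dots\vee K_k$. The connectivity of the projection $L\to L_k$ tends to infinity with $k$. Therefore $L$ is weakly equivalent to the homotopy limit of the tower $\{L_k\}$. The maps $t_1+\dots+t_k:Y\to L_k$ are compatible up to homotopy, so they are induced by one map $Y\to L$. In homology this map is the isomorphism $H\to\bigoplus_ie_iH$, so it is a homotopy equivalence.
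\end{proof}

A self-map of a localization of $Y$ may involve infinitely many denominators. An $n$-retraction lets us clear them.

\begin{lem}\label{lemClear}
Suppose $X$ is phantom-free. Let $R$ be $\ZZ_{(p)}$ or $\QQ$, and let $f$ be a self-map of $Y_R$ that is zero on rational homology in large degrees. Then there are an element $\psi\in\I$ and an integer $k$, invertible in $R$, such that $\psi=kf_\ast$ on $F_d\otimes R$ for all $d$.
\end{lem}

\begin{proof}
Choose $n$ so that $f_\ast$ is rationally zero above degree $n$. Let $r:Y\to Y_m$ be an $n$-retraction, and let $j:Y_m\to Y$ be the inclusion. For some $k$ invertible in $R$, the $k$-fold multiple of
\[
Y_m\xrightarrow{\ j\ }Y\longrightarrow Y_R\xrightarrow{\ f\ }Y_R
\]
lifts to a map $h:Y_m\to Y$. Put $\psi=(hr)_\ast$. Then $\psi\in\I$, and $\psi=kf_\ast(jr)_\ast$ on $H\otimes R$. For $d\leq n$ the map $(jr)_\ast$ is the identity of $H_d$. For $d>n$ the map $f_\ast$ is zero on $F_d\otimes R$.
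\end{proof}

We regard $\End(H_d)$ as the set of endomorphisms of $H$ concentrated in degree $d$.

\begin{lem}\label{lemModulus}
If $X$ is phantom-free, then for every $d$ there is an integer $N_d\geq1$ that annihilates the torsion of $H_d$ and satisfies $N_d\End(H_d)\subset\I$.
\end{lem}

\begin{proof}
Let $\theta\in\End(H_d)$. Since $Y_\QQ$ is a bouquet of rational spheres, $\theta\otimes\QQ$ is induced by a self-map of $Y_\QQ$. Lemma \ref{lemClear} gives $\psi\in\I$ and $k\neq0$ such that $\psi-k\theta$ is rationally zero. This difference has finite order in $\bigoplus_i\End(H_i)$. Hence a nonzero multiple of $\theta$ lies in $\I$. The lemma follows because $\End(H_d)$ is finitely generated.
\end{proof}

Fix such integers $N_d$. For $\varphi\in\I$, let $\rho_{p,d}(\varphi)$ be the common rank of all sufficiently high powers of $\varphi$ on $F_d\otimes\FF_p$. Call $\varphi$ \textbf{balanced} if, for each $d$, the number $\rho_{p,d}(\varphi)$ is the same for all primes $p$ dividing $N_d$.

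\begin{thm}[Splitting Theorem]\label{thmSplitting}
Suppose $X$ is phantom-free, and that for every $n$ there is a balanced element of $\I$ that is the identity through degree $n$. Then $Y$ splits.
\end{thm}

\begin{proof}
Let $\varphi\in\I$ be balanced, equal to the identity through degree $n$, and zero above degree $m\geq n$. The ring
\[
\prod_{d\leq m}\End(H_d)/N_d\End(H_d)
\]
is finite, so some positive power $\psi$ of $\varphi$ is idempotent in it. If $p$ divides $N_d$, then $\psi$ is idempotent on $F_d\otimes\FF_p$, and so has rank $\rho_{p,d}(\varphi)$ there.

For $n<d\leq m$, Lemma \ref{lemLift} gives an idempotent of $H_d$ congruent to $\psi$ modulo $N_d\End(H_d)$. Let $\varepsilon$ consist of these idempotents, together with the identity through degree $n$ and zero above degree $m$. Then
\[
\varepsilon-\psi\in\bigoplus_{n<d\leq m}N_d\End(H_d)\subset\I,
\]
so $\varepsilon\in\I$. Now apply Lemma \ref{lemTelescope}.
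\end{proof}

We close this section by observing that the hypothesis of being phantom-free can be checked from the localizations together with one rational condition.

\begin{prop}\label{propLocalGlobal}
The space $X$ is phantom-free if and only if $Y$ admits a rational equivalence to a bouquet of spheres and each $Y_{(p)}$ is a bouquet of finite-dimensional complexes.
\end{prop}

\begin{proof}
Necessity follows from Theorems \ref{thmLocal} and \ref{thmMR}. For sufficiency, fix $n$ and write $\iota$ for the inclusion of $Y_n$ in any $Y_m$ with $m\geq n$. Let $J$ be the set of integers $k$ such that $k\iota$ extends to a map $Y\to Y_m$ for some $m$. This is a subgroup of $\ZZ$. By Lemma \ref{lemRetraction}, it is enough to show that for each prime $p$ it contains an integer prime to $p$.

The map $Y_n\to Y_{(p)}$ factors through a finite sub-bouquet $A$ of $Y_{(p)}$. For $m>\max(n,\dim A)$, the inclusion of $A$ lifts to $(Y_m)_{(p)}$. The composite
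\[
r_p:Y\longrightarrow Y_{(p)}\longrightarrow A\longrightarrow(Y_m)_{(p)}
\]
restricts on $Y_n$ to the localization of $\iota$, because $(Y_m)_{(p)}\to Y_{(p)}$ is $(m+1)$-connected.

By Theorems \ref{thmMR} and \ref{thmTower}, the tower $\{[Y_l,Y_m]\}_l$ is Mittag-Leffler. Choose $l\geq n$ so that the image of $[Y_l,Y_m]$ in $[Y_n,Y_m]$ is the stable image. By Section \ref{secLoc}, there is an integer $k$ prime to $p$ such that $k(r_p|Y_l)$ lifts to a map $g:Y_l\to Y_m$. Now $g|Y_n$ and $k\iota$ have the same localization, so $k'(g|Y_n)=k'k\iota$ for some $k'$ prime to $p$. Thus $k'k\iota$ lies in the stable image, and $k'k\in J$.
\end{proof}

\section{Proofs of Theorems \ref{thmMain}, \ref{thmSpheres} and \ref{thmCriterion}}\label{secProofs}

For a prime $p$ and an integer $d\geq4$, let
\[
C(p,d)=S^d\cup_\alpha e^{d+2p-2},
\]
where $\alpha$ is the iterated suspension of an element of order $p$ in $\pi_{2p}(S^3)$. This complex is a suspension. Its two cells are joined in mod $p$ cohomology by $\mathcal P^1$, which we interpret as $\Sq^2$ when $p=2$. Since $\alpha$ is a suspension and $p\alpha=0$, there are maps
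\[
\sigma:S^{d+2p-2}\to C(p,d)\qquad\text{and}\qquad\tau:C(p,d)\to S^d
\]
of degree $p$ on the top cell and on the bottom cell, respectively.

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $p_1,p_2,\dots$ be any sequence of primes with $p_i\neq p_{i+1}$ for all $i$. Put $d_1=4$ and $d_{i+1}=d_i+2p_i-2$, and set
\[
C_i=C(p_i,d_i),\qquad C=\bigvee_{i\geq1}C_i,\qquad W=\bigvee_{i\geq2}S^{d_i}.
\]
Let $x_i$ and $y_{i+1}$ be the homology classes of the bottom and top cells of $C_i$. They have degrees $d_i$ and $d_{i+1}$. Let $w_i$ generate $H_{d_i}(W)$.

Define $g:W\to C$ on $S^{d_i}$ as the sum of $\sigma:S^{d_i}\to C_{i-1}$ and the inclusion of the bottom cell of $C_i$. Thus
\[
g_\ast w_i=p_{i-1}y_i+x_i .
\]
Let $X$ be the mapping cone of $g$, and let $q:C\to X$ be the inclusion. Then $X$ is simply-connected, and its reduced homology is $\ZZ$ in each degree $d_i$ and zero otherwise. The generators are $q_\ast x_1$ and the classes $q_\ast y_i$, and
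\begin{equation}\label{eqRelation}
q_\ast x_i=-p_{i-1}\,q_\ast y_i\qquad(i\geq2).
\end{equation}
In particular, $X$ has a CW model whose positive-dimensional cells are one in each dimension $d_i$.

We show next that $X$ is phantom-free. For $i\geq2$ choose integers $u_i,v_i$ with $u_ip_{i-1}+v_ip_i=1$. Define $h:C\to W$ on the suspension $C_i$ as $u_{i+1}$ times the pinch map to $S^{d_{i+1}}$, plus $v_i$ times $\tau:C_i\to S^{d_i}$. The second term is omitted when $i=1$. Then $h_\ast y_i=u_iw_i$ and $h_\ast x_i=v_ip_iw_i$ for $i\geq2$, so $h_\ast g_\ast$ is the identity. It follows that $q+h:C\to X\vee W$ is a homology isomorphism, and so
\[
X\vee W\simeq\bigvee_{i\geq1}C_i .
\]
By Lemma \ref{lemRetraction}, $X$ is phantom-free.

Since $p_{i-1}\neq p_i$, equation \eqref{eqRelation} shows that $C_i\to X$ induces an isomorphism in mod $p_i$ cohomology in degrees $d_i$ and $d_{i+1}$. Hence
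\[
\mathcal P^1:H^{d_i}(X;\FF_{p_i})\longrightarrow H^{d_{i+1}}(X;\FF_{p_i})
\]
is an isomorphism. If a self-map of $\s^kX$ acts on $H_{d_i+k}(\s^kX)$ as multiplication by $\lambda_i$, then
\begin{equation}\label{eqChain}
\lambda_i\equiv\lambda_{i+1}\pmod{p_i}\qquad\text{for all }i.
\end{equation}
A retract $A$ of $\s^kX$ gives a self-map $\s^kX\to A\to\s^kX$ for which each $\lambda_i$ is $0$ or $1$. By \eqref{eqChain}, these numbers are all equal. The space $A$ is simply-connected. So $A$ is contractible if the common value is $0$, and $A\to\s^kX$ is an equivalence if it is $1$.

There are continuum many sequences $(p_i)$, and the homology of $X$ determines the sequence.
\end{proof}

For the remaining two theorems we construct balanced elements. In the first case the added spheres make up the differences in rank between primes.

\begin{proof}[Proof of Theorem \ref{thmSpheres}]
If $Y\vee S$ splits, then $X$ is phantom-free by Lemma \ref{lemRetraction}.

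Suppose $X$ is phantom-free. We have $S=\s S'$ for a finite type bouquet $S'$ of spheres of positive dimension, and $X\vee S'$ is phantom-free. Let $N_d$ be the integers given by Lemma \ref{lemModulus} for $Y\vee S$.

Given $n$, choose $\varphi\in\I(Y)$ that is the identity through degree $n$ and is zero above some degree $m\geq n$. Define an endomorphism $\theta$ of $\widetilde H_\ast(S)$ as follows. It is the identity through degree $n$ and zero above degree $m$. For $n<d\leq m$, it is a diagonal matrix on $H_d(S)=\ZZ^{b_d}$ whose reduction modulo each prime $p$ dividing $N_d$ has exactly $b_d-\rho_{p,d}(\varphi)$ nonzero entries. Such a matrix exists by the Chinese remainder theorem.

The endomorphism $\theta$ is induced by a self-map of $S$, so $\varphi\oplus\theta$ lies in $\I(Y\vee S)$. It is the identity through degree $n$. For $p$ dividing $N_d$ we have
\[
\rho_{p,d}(\varphi\oplus\theta)=
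\begin{cases}
2b_d& d\leq n,\\
b_d& n<d\leq m,\\
0& d>m.
\end{cases}
\]
So $\varphi\oplus\theta$ is balanced, and $Y\vee S$ splits by the Splitting Theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCriterion}]
If $Y$ splits, then for each $n$ some finite sub-bouquet $A$ carries the homology of $Y$ through degree $n$. Take $P=P_A$.

For the converse, fix $n$. Choose $\varphi_0\in\I$ that is the identity through degree $n$ and is zero above some degree $m\geq n$. Let $P(t)=\sum_da_dt^d$ be the polynomial given by the hypothesis with $m$ in place of $n$. Choose $D\geq m$ with $a_d=0$ for $d>D$, and let $\Pi$ be the finite set of primes dividing $N_1\cdots N_D$.

For $p\in\Pi$, the given retract of $Y_{(p)}$ determines a self-map of $Y_{(p)}$. On each $F_d\otimes\ZZ_{(p)}$ this map induces an idempotent $e_p$ of rank $a_d$. By Lemma \ref{lemClear}, there are $\psi_p\in\I$ and an integer $k_p$ prime to $p$ such that $\psi_p=k_pe_p$ on every $F_d\otimes\ZZ_{(p)}$. In particular $\psi_p$ vanishes on $F_d$ for $d>D$. Choose an integer $c_p$ that is divisible by the other primes in $\Pi$ and satisfies $c_pk_p\equiv1\pmod p$. Put
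\[
\psi=\sum_{p\in\Pi}c_p\psi_p\qquad\text{and}\qquad\varphi=\psi+\varphi_0-\psi\varphi_0 .
\]
Both lie in $\I$, and $\psi$ acts as $e_p$ on $F_d\otimes\FF_p$ for each $p\in\Pi$.

Since $1-\varphi=(1-\psi)(1-\varphi_0)$, the element $\varphi$ is the identity through degree $n$ and equals $\psi$ above degree $m$. We check that it is balanced. Let $p$ divide $N_d$.
\begin{itemize}
\item If $d\leq m$, then $p\in\Pi$ and $a_d=b_d$. So $\psi$ is the identity on $F_d\otimes\FF_p$, and hence so is $\varphi$.
\item If $m<d\leq D$, then $p\in\Pi$, and $\varphi$ acts as $e_p$ on $F_d\otimes\FF_p$.
\item If $d>D$, then $\varphi$ vanishes on $F_d$.
\end{itemize}
In each case $\rho_{p,d}(\varphi)=a_d$. The Splitting Theorem completes the proof.
\end{proof}

Theorem \ref{thmCriterion} shows that infinite-dimensional rational homology is unavoidable in Theorem \ref{thmMain}.

\begin{cor}
If $X$ is phantom-free and of finite type, and $H_\ast(X;\QQ)$ is finite-dimensional, then $\s X$ splits.
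\end{cor}

\begin{proof}
Take $P=P_{\s X}$, and take each retract to be the whole of $(\s X)_{(p)}$.
\end{proof}

It also describes how splitting varies within a genus.

\begin{cor}
Let $X$ and $X'$ be of finite type, with $(\s X)_{(p)}\simeq(\s X')_{(p)}$ for every prime $p$. Suppose $\s X$ splits. Then $\s X'$ splits if and only if it admits a rational equivalence to a bouquet of spheres.
\end{cor}

\begin{proof}
Necessity follows from Lemma \ref{lemRetraction} and Theorem \ref{thmMR}. If the rational equivalence exists, then $X'$ is phantom-free by Proposition \ref{propLocalGlobal}. The condition in Theorem \ref{thmCriterion} depends only on the localizations, so it passes from $X$ to $X'$.
\end{proof}

\section{Examples}\label{secExamples}

The first example shows that Theorem \ref{thmSpheres} can require infinitely many spheres.

\begin{ex}
Let $X$ be one of the complexes constructed in the proof of Theorem \ref{thmMain}, and let $V$ be a finite type bouquet of simply-connected spheres. We claim that $\s(X\vee V)$ splits if and only if $V$ contains a sphere of dimension $d_i$ for infinitely many $i$.

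Suppose $V$ has no sphere of dimension $d_i$ for $i\geq i_0$. Then the congruences \eqref{eqChain} hold for $i\geq i_0$ for every self-map of $\s(X\vee V)$. So no finite retract carries the homology in degree $d_{i_0}+1$, and the space does not split.

For the converse, we first describe $X$ at a prime $p$. Take the complexes $C_j$ with $p_j=p$, together with the bottom cells of those $C_j$ for which neither $p_{j-1}$ nor $p_j$ equals $p$. Here we set $p_0=1$. By \eqref{eqRelation}, their bouquet maps to $X$ by a $p$-local equivalence. Hence $t^{d_1}+\dots+t^{d_j}$ is the Poincar\'e series of a retract of $X_{(p)}$ whenever $p\neq p_j$.

Given $n$, choose $i\geq2$ with $d_i>n$ and $S^{d_i}\subset V$. Then $t^{d_1}+\dots+t^{d_i}$ is the Poincar\'e series of a retract of $(X\vee S^{d_i})_{(p)}$ for every $p$. For $p\neq p_i$ take $j=i$. For $p=p_i$ take $j=i-1$ and add the sphere. Now add the spheres of $V$ of dimension at most $n$, suspend, and apply Theorem \ref{thmCriterion}.
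\end{ex}

In the second example, the obstruction of Theorem \ref{thmCriterion} is one of parity.

\begin{ex}
We construct a phantom-free space $X$ of finite type such that $\s X\vee\s X$ splits and $\s X$ does not. Let $a$ run over the positive multiples of $10$, and put
\begin{align*}
A&=S^6\vee\bigvee_a\Big(\big(C(2,4)\wedge C(2,a-6)\big)\vee C(2,a+4)\Big),\\
B&=\bigvee_a\Big(C(3,a-4)\vee C(3,a)\vee S^{a-2}\vee S^{a+2}\Big).
\end{align*}
Both spaces have free homology, of rank one in the degrees $a\pm2$ and $a\pm4$, and of rank two in the degrees $a$. Let $W$ be the bouquet of spheres with this homology.

The bottom inclusion and $\sigma$ give a map $S^d\vee S^{d+2p-2}\to C(p,d)$. The sum of $\tau$ and the pinch map goes the other way, and both composites induce multiplication by $p$. Taking smash products, multiples and bouquets of these maps, we obtain
\[
W\xrightarrow{\ f\ }A\xrightarrow{\ f'\ }W\qquad\text{and}\qquad W\xrightarrow{\ g\ }B\xrightarrow{\ g'\ }W
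\]
with $f'_\ast f_\ast=4$ and $g'_\ast g_\ast=3$. Let $X$ be the mapping cone of $f+g:W\to A\vee B$. In homology, $(f',-g')$ is a left inverse of $f+g$. As before, $X\vee W\simeq A\vee B$, so $X$ is phantom-free. Since $g$ is an equivalence at $2$, so is $A\to X$. Since $f$ is an equivalence at each odd prime, so is $B\to X$.

Suppose $\s X$ splits, and take the finite summand that carries the bottom homology class. Let $k_d$ be its Betti number in degree $d+1$, so that $k_6=1$. Its homology is free, and its cohomology is a direct summand of that of $\s X$ over each Steenrod algebra. The operation $\Sq^2$ on $C(2,a+4)$ gives $k_{a+4}=k_{a+6}$. Since the summand is finite, there is an $a$ with $k_{a-4}=1$ and $k_{a+4}=0$. The sequences
\begin{gather*}
0\to H^{a-4}(X;\FF_3)\xrightarrow{\ \mathcal P^1\ }H^a(X;\FF_3)\xrightarrow{\ \mathcal P^1\ }H^{a+4}(X;\FF_3)\to0,\\
0\to H^{a-2}(X;\FF_2)\xrightarrow{\ \Sq^2\ }H^a(X;\FF_2)\xrightarrow{\ \Sq^2\ }H^{a+2}(X;\FF_2)\to0
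\end{gather*}
are exact, and $\Sq^4$ is an isomorphism between the outer terms of the second. The mod $2$ statements follow from the Cartan formula. The first sequence gives $k_a=1$ and the second gives $k_a=2k_{a-2}$, which is impossible.

Now consider $X\vee X$ and, for any $a$, the polynomial
\[
2\sum_{d\leq a-4}\dim\widetilde H_d(X;\QQ)\,t^d+t^{a-2}+2t^a+t^{a+2}.
\]
At the prime $2$, it is realized by two copies of each summand of $A$ of dimension at most $a-4$, together with one copy of $C(2,4)\wedge C(2,a-6)$. At odd primes, it is realized by two copies of each summand of $B$ of dimension at most $a-6$, two copies of $C(3,a-4)$, and one copy of $S^{a-2}\vee S^{a+2}$. By Theorem \ref{thmCriterion}, $\s X\vee\s X$ splits.
\end{ex}

\end{document}
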